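\documentclass[11pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{indentfirst}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Monotone maps need almost $n$ dimensions in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map between metric spaces is monotone if it preserves the order of the pairwise distances. Let $d(n)$ be the least $m$ such that every $n$-point metric space with distinct distances has a monotone map to $\R^m_\infty$. We prove that $d(n)=(1-o(1))n$, which closes the gap between the bounds $n/2-1$ and $n$ of Bilu and Linial. The lower bound holds even if only distances from a common point are compared. We also show that for almost every order of the distances the least dimension is $(1/2+o(1))n$.
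\end{abstract}
\textbf{MSC classification codes:} 46B85, 52C10, 05D40

\section{Introduction}

A basic question in the theory of metric embeddings is how many coordinates are needed to represent a finite metric space in a given norm. In many situations, such as nearest neighbor search, the values of the distances are irrelevant and only their order matters. Representations that keep this order go back to the work of Shepard \cite{She} and Kruskal \cite{Kru} on multidimensional scaling. We refer to \cite{ABDFHS, CI} for their history and applications.

The maximum norm is a natural target, since it contains every finite metric space. Write $\R^m_\infty$ for $\R^m$ with the norm $\|\mathbf x\|_\infty=\max_i|x_i|$. Fr\'echet observed that an $n$-point metric space $(M,\rho)$ embeds isometrically into $\R^n_\infty$, the coordinates being the functions $\rho(v,\cdot)$, $v\in M$ (see \cite{Mat}). Wolfe \cite{Wol} reduced the dimension to $n-2$ for $n\ge4$. Petrov, Stolyarov, and Zatitskiy \cite{PSZ} reduced it to $n-c$ for any fixed $c$ and all large $n$. In the other direction, Ball \cite{Ball} showed that $n-O(n^{3/4})$ coordinates may be necessary, and the bound of R\"odl and Ruci\'nski \cite{RR} on coverings by complete bipartite graphs improves this to $n-O(\log n)$.

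In 2005 Bilu and Linial \cite{BL} studied how much one can save by giving up the values of the distances. Let $\M=(M,\rho)$ be a finite metric space in which different pairs of points are at different distances. A map $\varphi$ from $M$ to a normed space is {\it monotone} if
\begin{equation}\label{mono}
\rho(u,y)<\rho(v,x)\quad\Longrightarrow\quad \|\varphi(u)-\varphi(y)\|<\|\varphi(v)-\varphi(x)\|
\end{equation}
for all $u,v,x,y\in M$. We call $\varphi$ {\it weakly monotone} if \eqref{mono} holds whenever $u=v$, that is, if each point ranks the other points by distance in the same way before and after the map. Such maps are also known as {\it ordinal} and {\it triplet} embeddings, respectively.

Denote by $d(\M)$ the least $m$ for which there is a monotone map from $\M$ to $\R^m_\infty$, and by $d'(\M)$ the same quantity for weakly monotone maps. Let $d(n)$ and $d'(n)$ be their maxima over all such $\M$ with $n$ points. Clearly, $d'(n)\le d(n)$. Both $d(\M)$ and $d'(\M)$ depend only on the linear order that $\rho$ induces on the pairs of points. Every linear order arises in this way, since any choice of distances from $[1,2]$ satisfies the triangle inequality.

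Bilu and Linial proved that
\begin{equation}\label{BLbounds}
\frac n2-1\le d(n)\le n.
\end{equation}
They obtained essentially the same bounds for the Euclidean norm. Chatziafratis and Indyk \cite{CI} showed that about $n/2$ Euclidean dimensions are needed for weakly monotone maps as well; see \cite{AM, MMRR} for further work on the Euclidean case.

To the best of our knowledge, the factor of two in \eqref{BLbounds} has remained open. The lower bounds for isometric embeddings do not help here. They use metrics with many equal distances, whereas a linear order cannot force two distances to be equal. Our main result shows that Fr\'echet's embedding is nevertheless asymptotically optimal, even among weakly monotone maps.

\begin{Theorem}\label{T1}
There is an absolute constant $C$ such that for all sufficiently large $n$ one has
$$n-C\,\frac{n\log\log n}{\log n}\le d'(n)\le d(n)\le n.$$
In particular, both $d(n)$ and $d'(n)$ are equal to $(1-o(1))n$.
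\end{Theorem}

The orders that require so many dimensions are rare. For a typical order, it is the lower bound in \eqref{BLbounds} that is asymptotically correct.

\begin{Theorem}\label{T2}
Let $\M$ be an $n$-point metric space whose distances are ordered uniformly at random. Then with probability tending to $1$ as $n\to\infty$ one has
$$\frac n2-2n^{4/5}\log n\le d'(\M)\le d(\M)\le\frac n2+2n^{4/5}\log n.$$
\end{Theorem}

Section~\ref{sec2} opens with the short argument behind the lower bound in \eqref{BLbounds}. We then study maps that respect a system of comparisons defined by an ordered graph, and bound their dimension from below. This is the main part of the paper. Theorem~\ref{T1} is deduced from it in Section~\ref{sec3}. We prove Theorem~\ref{T2} in Section~\ref{sec4} and list some open problems in Section~\ref{sec5}.

Throughout, $[n]=\{1,\dots,n\}$ and all logarithms are natural. Graphs have no loops, and we write $xy$ for the unordered pair $\{x,y\}$.

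\section{Ordered graphs}\label{sec2}

Given a map $\varphi=(f_1,\dots,f_m):[n]\to\R^m_\infty$, put $w(x,y)=\|\varphi(x)-\varphi(y)\|_\infty$. Let $\F$ be the list of the $2m$ functions $\pm f_1,\dots,\pm f_m$. For $f\in\F$, call an ordered pair $(a,b)$ {\it $f$-tight} if $f(b)-f(a)=w(a,b)$. Every ordered pair is $f$-tight for some $f\in\F$, and $(a,b)$ is $f$-tight if and only if $(b,a)$ is $(-f)$-tight. Describing a map to $\R^m_\infty$ by its tight pairs is standard; see, e.g., \cite{PSZ}.

\subsection{$d'(n)\ge\lfloor n/2\rfloor$}

We first recall the argument of Bilu and Linial, since it contains the only geometric fact that we need. If $(a,b)$ and $(c,d)$ are both $f$-tight, then
\begin{equation}\label{exch}
w(a,b)+w(c,d)=\big(f(d)-f(a)\big)+\big(f(b)-f(c)\big)\le w(a,d)+w(c,b).
\end{equation}

Take a metric on $[n]$ in which $\lfloor n/2\rfloor$ disjoint pairs are longer than all other pairs, and let $\varphi$ be weakly monotone. If $ab$ and $cd$ are two of these long pairs, then $w(a,b)>w(a,d)$ and $w(c,d)>w(c,b)$. By \eqref{exch}, no coordinate attains the distance for two long pairs. Hence $m\ge\lfloor n/2\rfloor$.

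\subsection{Almost every edge is attained at a hub}

Let $G=([n],E)$ be a graph. We call $\varphi$ {\it $G$-monotone} if for all $v,x,y\in[n]$
\begin{equation}\label{Gmono}
w(v,x)>w(v,y)\quad\text{whenever } vx\in E \text{ and, in addition, } vy\notin E \text{ or } y>x.
\end{equation}
The case $y=v$ is included. In words, the neighbors of $v$ are farther from $v$ than its non-neighbors, and of two neighbors the smaller one is farther. Making the edges of a graph long and its non-edges short is the idea behind the isometric lower bounds \cite{Ball, RR}. Here the order of the vertices takes over the role played there by equal distances.

Fix a $G$-monotone map $\varphi$. We write $a\to_f b$ if $ab\in E$ and $(a,b)$ is $f$-tight. In this case we call $a$ a {\it source} of $f$. Note that $b$ is then a source of $-f$.

\begin{Proposition}\label{P1}
If $a\to_f b$ and $c<a$ is a source of $f$, then $bc\in E$.
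\end{Proposition}

\begin{proof}
Take $d$ with $c\to_f d$. Since $dc\in E$ and $a>c$, condition \eqref{Gmono} with $v=d$ gives $w(c,d)>w(a,d)$. If $bc\notin E$, then \eqref{Gmono} with $v=b$ gives $w(a,b)>w(c,b)$. The sum of these two inequalities contradicts \eqref{exch}.
\end{proof}

Thus, in a sparse graph, only the first few sources of $f$ and of $-f$ can be of much use. To make this precise, fix a positive integer $t$. Let $H(f)$ consist of the $t$ smallest sources of $f$, or of all of them if there are fewer than $t$. The elements of
$$H_i=H(f_i)\cup H(-f_i)$$
are the {\it hubs} of the coordinate $i\in[m]$. We call an edge of $G$ {\it exceptional} if for some $i\in[m]$ one of the following holds:
\begin{itemize}
\item[(E1)] it has the form $ab$, where $a\to_{f_i}b$, $a\notin H(f_i)$, and $b\notin H(-f_i)$;
\item[(E2)] it has the form $az$ or $zb$, where $a\to_{f_i}z\to_{f_i}b$, $a\in H(f_i)$, and $b\in H(-f_i)$.
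\end{itemize}

\begin{Proposition}\label{P2}
If any $t$ vertices of $G$ have fewer than $t$ common neighbors, then there are at most $3t^2m$ exceptional edges.
\end{Proposition}

\begin{proof}
Fix $i\in[m]$. In case (E1), the set $H(f_i)$ consists of exactly $t$ sources, all smaller than $a$. By Proposition~\ref{P1}, the vertex $b$ is their common neighbor, so there are fewer than $t$ choices for $b$. The same argument for $-f_i$ leaves fewer than $t$ choices for $a$. This gives at most $t^2$ edges.

In case (E2), there are at most $t^2$ choices for $(a,b)$. The vertex $z$ is a common neighbor of $a$ and $b$ that satisfies $w(a,z)+w(b,z)=f_i(b)-f_i(a)$. By \eqref{Gmono}, the left-hand side is strictly decreasing in $z$ on the set of such common neighbors. So $(a,b)$ determines $z$, and we get at most $2t^2$ edges.
\end{proof}

\subsection{$G$-monotone maps may need $n-o(n)$ coordinates}

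For the rest of this section $n$ is sufficiently large, and
\begin{equation}\label{param}
t=\lceil\log n\rceil,\qquad s=\left\lfloor\frac{\log n}{200\log\log n}\right\rfloor,\qquad r=\big\lceil n^{2/3}\big\rceil.
\end{equation}

\begin{Theorem}\label{T3}
There is a graph $G$ on $[n]$ such that every $G$-monotone map $\varphi:[n]\to\R^m_\infty$ satisfies $m>n-10n/s$.
\end{Theorem}

The plan is as follows. Assuming that $m$ is small, we find a small set $S$ and a larger vertex $z$ adjacent to all of $S$, such that each edge between them has to be attained at a hub lying in $S$. Each coordinate offers two subsets of its hubs for this purpose, one for each sign, but $z$ can use only one of the two. The set $S$ will be chosen so that it cannot be assembled in this way.

We need two lemmas, whose proofs are postponed to the next two subsections. The first one provides $S$. Let $(P_i,Q_i)$, $i\in J$, be pairs of subsets of a finite set $Y$. Call $S\subset Y$ {\it coverable} if there are disjoint $J',J''\subset J$ such that
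$$S=\bigcup_{i\in J'}P_i\ \cup\bigcup_{i\in J''}Q_i.$$
In particular, the empty set is coverable.

\begin{Lemma}\label{L1}
For any finite family of pairs $(P_i,Q_i)$, $i\in J$, of subsets of $Y$, there are at least $|Y|-|J|$ pairwise disjoint subsets of $Y$ that are not coverable.
\end{Lemma}

The second lemma provides the graph.

\begin{Lemma}\label{L2}
There is a graph $G$ on $[n]$ with the following two properties.
\begin{itemize}
\item[\rm(a)] Any $t$ vertices have fewer than $t$ common neighbors.
\item[\rm(b)] Let $U_1,\dots,U_r,W_1,\dots,W_r\subset[n]$ be pairwise disjoint sets of size at most $t^6$. For each $j\in[r]$, let $S_j\subset U_j$ be a set of size at most $s$, and let $z_j\in W_j$. Then for more than $n^{6/5}$ pairs $(j,k)\in[r]^2$ the edges of $G$ between $U_j$ and $W_k$ are precisely the pairs $yz_k$ with $y\in S_j$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
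Take $G=([n],E)$ from Lemma~\ref{L2} and put $g=n/s$. Note that $g\ge n/t$. Suppose that $\varphi:[n]\to\R^m_\infty$ is $G$-monotone and $m\le n-10g$. We use the notation of the previous subsection with $t$ from \eqref{param}.

Let $V$ be the set of vertices that are hubs of at most $t^3$ coordinates. Each coordinate has at most $2t$ hubs, so at most $2tm/t^3\le g$ vertices lie outside $V$. Hence
\begin{equation}\label{deficit}
|V|-m\ge9g.
\end{equation}

\medskip\noindent{\it Step 1: candidates for $z$.}
For $i\in[m]$, let $e_i$ be the least $x$ such that $a\to_{f_i}b$ for some $a,b\in V\cap[x]$, and put $e_i=\infty$ if there is no such $x$. Replacing $f_i$ by $-f_i$ in this definition does not change $e_i$. For $0\le x\le n$, set
$$D(x)=|V\cap[x]|-|\{i\in[m]:e_i\le x\}|.$$
We have $D(0)=0$, and $D(n)\ge9g$ by \eqref{deficit}. Moreover, $D(x)-D(x-1)\le1$, with equality if and only if
\begin{equation}\label{free}
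x\in V\quad\text{and}\quad x\notin\{e_1,\dots,e_m\}.
\end{equation}
For each positive integer $k\le9g$, let $x_k$ be the least $x$ with $D(x)=k$. Then $x_1<x_2<\dots$, each $x_k$ satisfies \eqref{free}, and $D(x_k-1)=k-1$.

For $f\in\F$ and $u\in H(f)$, let $\lambda(f,u)$ be the largest $b$ such that $u\to_f b$. The {\it critical values} of a coordinate $i$ are $e_i$ and the numbers $\lambda(f,u)$ with $f=\pm f_i$ and $u\in H(f)$. Each coordinate has at most $3t$ critical values.

At least $5g$ of the vertices $x_k$ satisfy $k-1\ge3g$. From them we can form $t^5$ disjoint blocks of consecutive terms, each of size at least $n/t^6$. The intervals spanned by different blocks are disjoint. So there is a block $Z$ whose interval $I=[\min Z,\max Z]$ contains a critical value of at most $3tm/t^5\le3n/t^4$ coordinates. Call these coordinates {\it unstable}, and the others {\it stable}. Altogether, the unstable coordinates have at most $6n/t^3\le g$ hubs.

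\medskip\noindent{\it Step 2: candidates for $S$.}
Put
$$Y=\{y\in V:y<\min Z\},\qquad J=\{i\in[m]:e_i<\min Z\}.$$
Then $|Y|-|J|=D(\min Z-1)\ge3g$. For $f\in\F$, define
$$P(f)=\{u\in H(f)\cap Y:\lambda(f,u)\ge\min Z\}.$$
Apply Lemma~\ref{L1} to the pairs $\big(P(f_i),P(-f_i)\big)$, $i\in J$. We get at least $3g$ pairwise disjoint subsets of $Y$ that are not coverable. At most $n/s=g$ of them have more than $s$ elements, and at most $g$ of them contain a hub of an unstable coordinate. Let $\mathcal S$ be the family of the remaining sets. Then $|\mathcal S|\ge g\ge n/t^6$.

\medskip\noindent{\it Step 3: the choice of $S$ and $z$.}
Define the {\it closure} of a set $X\subset V$ by
$$\cl(X)=X\cup\bigcup_{i:\,H_i\cap X\ne\varnothing}(H_i\cap V).$$
By the definition of $V$, we have $|\cl(X)|\le3t^4|X|$. So if $|X|\le s$, then $|\cl(X)|\le3t^5\le t^6$ and $|\cl(\cl(X))|\le9t^9$.

If $\cl(X)$ intersects $\cl(X')$, then $X'$ intersects $\cl(\cl(X))$. Hence, for $|X|\le s$, the set $\cl(X)$ intersects the closures of at most $9t^9$ members of $\mathcal S$ and of at most $9t^9$ one-element subsets of $Z$. Since $2r\cdot9t^9<n/t^6$, we can greedily choose $S_1,\dots,S_r\in\mathcal S$ and $z_1,\dots,z_r\in Z$ such that the $2r$ sets $U_j=\cl(S_j)$ and $W_k=\cl(\{z_k\})$ are pairwise disjoint.

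Lemma~\ref{L2}(b) gives more than $n^{6/5}$ pairs $(j,k)$. By Lemma~\ref{L2}(a) and Proposition~\ref{P2}, there are at most $3t^2n<n^{6/5}$ exceptional edges, and each of them joins $U_j$ to $W_k$ for at most one pair $(j,k)$. Therefore, there are $S\in\mathcal S$ and $z\in Z$ such that
\begin{equation}\label{pattern}
\text{the edges between $\cl(S)$ and $\cl(\{z\})$ are precisely the pairs $yz$ with $y\in S$,}
\end{equation}
and none of these edges is exceptional.

\medskip\noindent{\it Step 4: the set $S$ is coverable.}
Fix $y\in S$. Since $yz\in E$, we can choose $i\in[m]$ and $f=\pm f_i$ such that $y\to_f z$. We claim that
\begin{equation}\label{claim}
i\in J\quad\text{and}\quad y\in P(f)\subset S.
\end{equation}

Both $y$ and $z$ lie in $V$, and $y<z$, so $e_i\le z$. As $z$ satisfies \eqref{free}, we get $e_i<z$. In particular, $-f$ has a source $v\in V$ with $v<z$. Proposition~\ref{P1}, applied to $z\to_{-f}y$, shows that $yv\in E$. If $z$ belonged to $H(-f)$, then so would the smaller source $v$. Then $v\in\cl(\{z\})$, and the edge $yv$ would contradict \eqref{pattern}. Thus $z\notin H(-f)$. Since $yz$ does not satisfy (E1), it follows that $y\in H(f)$.

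The coordinate $i$ has a hub in $S$, so it is stable. We have $e_i<z$ and $e_i\notin I$, which gives $e_i<\min Z$, that is, $i\in J$. Also, $\lambda(f,y)\ge z\ge\min Z$, and so $y\in P(f)$.

Now let $u\in P(f)$ and $b=\lambda(f,u)$. Since $b\ge\min Z$ and $b\notin I$, we have $b>z$. Recall that $z$ is a source of $-f$. Proposition~\ref{P1}, applied to $b\to_{-f}u$, shows that $uz\in E$. Both $u\in V$ and $y\in S$ are hubs of the coordinate $i$, so $u\in\cl(S)$. By \eqref{pattern}, we get $u\in S$. This proves \eqref{claim}.

By \eqref{claim}, the set $S$ is the union of the sets $P(f)$ over the functions $f$ chosen for its elements, and all these functions have their indices in $J$. Suppose that $f_i$ was chosen for $y$ and $-f_i$ was chosen for $y'$. Then $y\to_{f_i}z\to_{f_i}y'$, where $y\in H(f_i)$ and $y'\in H(-f_i)$. This is impossible, since $yz$ does not satisfy (E2). So at most one of the sets $P(f_i)$, $P(-f_i)$ is used for each $i\in J$. Hence $S$ is coverable, which contradicts $S\in\mathcal S$.
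\end{proof}

\subsection{The proof of Lemma~\ref{L1}}

We maintain a set $J_0\subset J$ and a partition $\Pi$ of $Y$ into nonempty parts such that
\begin{itemize}
\item[(i)] $|\Pi|=|Y|-|J_0|$;
\item[(ii)] for each $i\in J_0$, the set $P_i\cup Q_i$ lies in a single part;
\item[(iii)] no part is coverable by the pairs with indices in $J_0$.
\end{itemize}
At the start, $J_0$ is empty and all parts are singletons.

Suppose that there are $i\in J\setminus J_0$ and two different parts $S,S'$ such that $\varnothing\ne P_i\subset S$ and $\varnothing\ne Q_i\subset S'$. Then we merge $S$ with $S'$ and add $i$ to $J_0$. Clearly, (i) and (ii) are preserved. Property (iii) is preserved for the other parts, because they contain neither $P_i$ nor $Q_i$. Consider a representation of $S\cup S'$ that violates (iii). It omits one of the sets $P_i,Q_i$, say $Q_i$. Then all its members that intersect $S'$ have indices in the old set $J_0$. By (ii) they lie in $S'$, so their union is $S'$. This contradicts (iii) for the old partition.

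We repeat this operation as long as possible. At the end, for each $i\in J\setminus J_0$, at most one part contains a nonempty member of the pair $(P_i,Q_i)$. So at least
$$|\Pi|-|J\setminus J_0|=|Y|-|J|$$
parts contain no nonempty set $P_i$ or $Q_i$ with $i\notin J_0$. By (iii), these parts are not coverable. \qed

\subsection{The proof of Lemma~\ref{L2}}

Let $G$ be the random graph on $[n]$ in which each pair is an edge independently with probability $p=t^{-13}$. We show that it has both properties with probability tending to $1$.

Since $n\le e^t$, the probability that (a) fails is at most $n^{2t}p^{t^2}\le(e^2p)^{t^2}=o(1)$.

For (b), fix all the sets $U_j,W_j,S_j$ and the vertices $z_j$. It follows from \eqref{param} that $p^s\ge n^{-1/10}$. Thus a given pair $(j,k)$ has the required property with probability at least
$$p^s(1-p)^{t^{12}}\ge n^{-1/10}\Big(1-\frac1t\Big)\ge\frac12n^{-1/10}.$$
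These $r^2$ events depend on disjoint sets of pairs of vertices, so they are independent. The expected number $\mu$ of those that occur satisfies $\mu\ge\frac12n^{37/30}>2n^{6/5}$. By Chernoff's inequality, the probability that at most $\mu/2$ of them occur does not exceed $e^{-\mu/8}\le\exp(-n^{6/5}/4)$. On the other hand, the sets and the vertices can be chosen in at most
$$(n+1)^{4rt^6}=\exp\big(O(n^{2/3}\log^7n)\big)$$
ways. By the union bound, (b) fails with probability $o(1)$. \qed

\section{The proof of Theorem~\ref{T1}}\label{sec3}

An isometric embedding is monotone, so Fr\'echet's embedding gives $d'(n)\le d(n)\le n$.

For the lower bound, take the graph $G=([n],E)$ from Theorem~\ref{T3}. For distinct $x,y\in[n]$, put
\begin{equation*}
\rho(x,y)=
\begin{cases}
2-\dfrac{x+y}{4n}&\text{if } xy\in E,\\[2mm]
1&\text{otherwise.}
\end{cases}
\end{equation*}
The length of each edge lies strictly between $3/2$ and $2$. Hence $\rho(v,x)>\rho(v,y)$ for all triples $v,x,y$ that appear in \eqref{Gmono}. Increase the distances slightly so that they become distinct, stay in $[1,2]$, and still satisfy these strict inequalities. We obtain a metric space $\M$ with distinct distances such that every weakly monotone map from $\M$ to $\R^m_\infty$ is $G$-monotone. By Theorem~\ref{T3} and \eqref{param},
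$$d'(n)\ge d'(\M)>n-\frac{10n}s\ge n-C\,\frac{n\log\log n}{\log n}$$
for an absolute constant $C$ and all sufficiently large $n$. \qed

\section{Typical orders}\label{sec4}

In this section we prove Theorem~\ref{T2}. Both bounds come from one almost perfect matching of long pairs.

\begin{proof}[Proof of Theorem~\ref{T2}]
We generate the order by giving the pairs of points independent labels, uniform in $[0,1]$, where a larger label means a longer pair. Put $q=n^{-4/5}$ and call a pair {\it long} if its label exceeds $1-q$. The long pairs form a random graph $L$ with edge probability $q$.

The expected number of cycles of length $3$ or $4$ in $L$ is at most $(nq)^3+(nq)^4\le2n^{4/5}$. The expected number of independent sets of size $h=\lceil3n^{4/5}\log n\rceil$ is at most $\big(ne^{-q(h-1)/2}\big)^h=o(1)$. By Markov's inequality, with probability tending to $1$ the graph $L$ has at most $n^{4/5}\log n$ such cycles and no such independent set. Assume that this is the case.

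Delete one point from each cycle of length $3$ or $4$. Among the remaining points, choose the longest pair $a_1b_1$, then the longest pair $a_2b_2$ disjoint from it, and so on, as long as the chosen pair is long. Let $a_1b_1,\dots,a_kb_k$ be the resulting matching. The points that are neither deleted nor matched are independent in $L$. Hence $n-2k\le4n^{4/5}\log n$, and it suffices to show that
$$k\le d'(\M)\quad\text{and}\quad d(\M)\le n-k.$$

For $i<j$, consider the four {\it cross pairs} between $\{a_i,b_i\}$ and $\{a_j,b_j\}$. All of them are shorter than $a_ib_i$ by construction. At most one of them is long, since otherwise these four points would contain a cycle of $L$. Those that are not long are shorter than $a_jb_j$. The four cross pairs split into two matchings of size two.

In each of these two matchings, one pair is shorter than $a_jb_j$ and the other is shorter than $a_ib_i$. A cross pair shares a point with both $a_ib_i$ and $a_jb_j$, so a weakly monotone map preserves these comparisons. By \eqref{exch}, none of its coordinates attains the distance for both $a_ib_i$ and $a_jb_j$. Thus $d'(\M)\ge k$.

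For the upper bound, put $\sigma(x,y)=1+2^{-\nu}$ if $xy$ is the $\nu$-th longest pair of $\M$. This is a metric with the same order of distances, so it is enough to embed it isometrically into $\R^{n-k}_\infty$.

For each $i<j$, assign to $j$ one of the two matchings of cross pairs that contains no long pair, and assign the other matching to $i$. Then every pair assigned to an index $i$ is shorter than $a_ib_i$. Moreover, each matched point other than $a_i,b_i$ lies in exactly one pair assigned to $i$. Let $X_i$ consist of those points that this pair joins to $a_i$, and let $Y_i$ consist of those that it joins to $b_i$. Define
\begin{equation*}
f_i(v)=
\begin{cases}
\sigma(a_i,v)&\text{if } v\in X_i\cup\{b_i\},\\
\sigma(a_i,b_i)-\sigma(b_i,v)&\text{if } v\in Y_i\cup\{a_i\},\\
3/4&\text{if $v$ is not matched.}
\end{cases}
\end{equation*}
The values in the first line belong to $[1,3/2]$, and those in the second line belong to $[0,1/2]$. For $x\in X_i\cup\{b_i\}$ and $y\in Y_i\cup\{a_i\}$, we have
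$$0<f_i(x)-f_i(y)=\sigma(a_i,x)+\sigma(b_i,y)-\sigma(a_i,b_i).$$
If $x=b_i$ or $y=a_i$, this is equal to $\sigma(x,y)$. Otherwise it is at most $1$, because each of $\sigma(a_i,x)-1$ and $\sigma(b_i,y)-1$ is at most half of $\sigma(a_i,b_i)-1$. On all other pairs, the values of $f_i$ differ by at most $3/4$.

So $f_i$ is $1$-Lipschitz with respect to $\sigma$, and it attains the distance for $a_ib_i$ and for all pairs assigned to $i$. Together, $f_1,\dots,f_k$ attain all distances between matched points. Adding the functions $\sigma(v,\cdot)$ for the $n-2k$ points $v$ that are not matched, we obtain an isometric embedding with $n-k$ coordinates.
\end{proof}

\section{Concluding remarks and open problems}\label{sec5}

A normed space whose unit ball is a polytope with $2m$ facets is isometric to a subspace of $\R^m_\infty$. Hence the space $\M$ from Section~\ref{sec3} has a weakly monotone map to a polyhedral normed space only if the unit ball of that space has at least $(2-o(1))n$ facets.

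Theorem~\ref{T1} determines the leading term of $d(n)$, but not the second one. It gives $n-d(n)=O(n\log\log n/\log n)$, while $n-d(n)\to\infty$ by \cite{PSZ}. For isometric embeddings the corresponding difference is $O(\log n)$. We do not know whether monotone maps always allow a much larger saving.

\begin{Problem}
What is the order of growth of $n-d(n)$? In particular, is it true that $n-d(n)=n^{1-o(1)}$?
\end{Problem}

The graph in Lemma~\ref{L2} is random, and the only explicit orders that we know to be hard are those giving about $n/2$.

\begin{Problem}
Find an explicit linear order on the pairs of $n$ points that requires $(1-o(1))n$ dimensions in the maximum norm.
\end{Problem}

\end{document}
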